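# A short proof of Burciu's formulae for Müger centralizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burciu described the Müger centralizer of a fusion subcategory of $\operatorname{Rep}(A)$, for $A$ a semisimple quasitriangular Hopf algebra, in two ways: through the Drinfeld map and through conjugacy classes. We prove the first formula directly from the axioms of an $R$-matrix, by applying one fact of linear algebra five times. The proof uses no transmutation theory, integrals or freeness theorem. We then deduce the second formula by a short trace argument.

## 1. The theorems and their earlier proofs

### 1.1 Statements

Let $(A,R)$ be a quasitriangular Hopf algebra over a field $k$. We write $\Delta(a)=a_1\otimes a_2$ and $R=\sum_i x_i\otimes y_i$. Thus $R$ is invertible, $(\varepsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\varepsilon)R=1$, and
$$
R\Delta(a)=\Delta^{\mathrm{op}}(a)R,\qquad (\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad (\mathrm{id}\otimes\Delta)R=R_{13}R_{12}.
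$$
Put $Q=R_{21}R$. The *Drinfeld map* is
$$\phi\colon A^*\to A,\qquad \phi(f)=(f\otimes \mathrm{id})Q.$$

The double braiding on $W\otimes V$ is the action of $Q$. The modules $W$ and $V$ *centralize* each other if this action is the identity. Let $\operatorname{Rep}(A)$ be the category of finite-dimensional modules. The *Müger centralizer* $\mathcal D'$ of a subcategory $\mathcal D$ consists of the modules that centralize every object of $\mathcal D$.

Write $a\triangleright z=a_1zS(a_2)$ for the adjoint action, so that
$$az=(a_1\triangleright z)\,a_2. \tag{1}$$
A *left normal coideal subalgebra* is a unital subalgebra $L$ with $\Delta(L)\subseteq A\otimes L$ and $A\triangleright L\subseteq L$. It defines the Hopf quotient $A/\!/L=A/AL^+$, where $L^+=L\cap\ker\varepsilon$ (see Remark 1). The $A/\!/L$-modules are the $A$-modules on which $L$ acts through $\varepsilon$. We regard the dual of any quotient of $A$ as a subspace of $A^*$.

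The main theorem of [B2] is the following.

**Theorem 1** ([B2, Theorem 1.1]). *Let $(A,R)$ be a semisimple quasitriangular Hopf algebra and $L$ a left normal coideal subalgebra. Then $M=\phi((A/\!/L)^*)$ is a left normal coideal subalgebra, and*
$$\operatorname{Rep}(A/\!/L)'=\operatorname{Rep}(A/\!/M).$$

For the second formula, let $A$ be semisimple and let $k$ be algebraically closed of characteristic $0$, as in [B2]. Let $V_0,\dots,V_r$ be the simple modules and $E_0,\dots,E_r$ the corresponding central idempotents. Let $F_0,\dots,F_r$ be the primitive idempotents of the character algebra $C(A)\subseteq A^*$, which is commutative and semisimple. The map $\phi$ restricts to an algebra map $C(A)\to Z(A)$ (see (6) below). Hence there is a unique function $m$ with
$$\phi(F_j)=\sum_{i:\ m(i)=j}E_i .$$

The formulas $f\rightharpoonup a=a_1f(a_2)$ and $a\leftharpoonup f=f(a_1)a_2$ define commuting left and right actions of $A^*$ on $A$. Let $\Lambda\in A$ be the idempotent integral. The *conjugacy classes* of Cohen and Westreich are the subspaces $\mathcal C^j=\Lambda\leftharpoonup F_jA^*$.

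**Theorem 2** ([B2, Theorem 1.2]). *In this setting, for every left normal coideal subalgebra $L$,*
$$V_i\in\operatorname{Rep}(A/\!/L)'\iff \mathcal C^{m(i)}\subseteq L .$$

### 1.2 Earlier proofs

Burciu's proof of Theorem 1 uses integrals of coideal subalgebras, Skryabin's freeness theorem [S], the correspondence between Hopf quotients and normal coideal subalgebras, and a lemma of Natale [N, Lemma 4.1]. Natale had earlier proved a closely related statement in the language of Hopf quotients [N, Theorem 4.2].

The simplest earlier proof I know is that of Wu and Zhou [WZ, Lemma 3.3], which covers all finite-dimensional $A$. They observe that testing against the regular module of $A/\!/L$ identifies the centralizer in a few lines. The substance of the theorem is then that $M$ is a left normal coideal subalgebra, and they quote this from [N].

Natale derives that fact from Majid's transmutation theory [Ma, Examples 9.4.9 and 9.4.10, Propositions 2.1.14 and 7.4.3]. One gives $A$ a new coproduct and $A^*$ a new product, making both Hopf algebras in the braided category of $A$-modules. One then shows that $\phi$ is a morphism between them. Finally one inverts the formula for the new coproduct to return to $\Delta$.

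Burciu's proof of Theorem 2 uses three further results:

- the $S$-matrix criterion for two simple objects to centralize each other [Mü, DGNO];
- a theorem of Cohen and Westreich relating character values to left kernels [CW, Theorem 3.6];
- a Hopf-algebraic version of Brauer's theorem [B1].

### 1.3 What is new

The theorems are known. The contribution is a simpler proof of each.

**For Theorem 1,** we replace transmutation by four displayed computations, Steps 1–4 below. They introduce no new product or coproduct and invoke no outside theorem. They work over any field and in any dimension. Step 5 is the observation of Wu and Zhou, included in full.

The identities for $Q$ that we use are standard, and versions of them occur in [D], [Ma] and [N, §4]. The simplification comes from viewing $M$ as the span of the second tensor factors of $Q$. Each required property of $M$ can then be read directly from these identities.

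**For Theorem 2,** we use none of the three results listed above. Both sides of the equivalence are read from a single idempotent of $C(A)$.

We do need to recover $L$ from $A/\!/L$. This is usually deduced from the theorems of Takeuchi [T] and Skryabin [S], and a categorical proof was given recently in [SY]. We prove the case we need directly (Lemma 4). The only outside inputs are the classical facts on semisimple Hopf algebras listed in §3.1, which [B2] also uses.

## 2. Proof of Theorem 1

We prove a more general statement.

**Proposition 3.** *Let $(A,R)$ be any quasitriangular Hopf algebra over any field. Let $\pi\colon A\to B$ be a surjective Hopf algebra map, and put $M=\phi(B^*)$. Then $M$ is a left normal coideal subalgebra. An $A$-module $V$ centralizes all $B$-modules if and only if it centralizes the regular module $B$, and this holds if and only if $M$ acts on $V$ through $\varepsilon$.*

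Theorem 1 follows by taking $B=A/\!/L$. In that case the regular module is finite-dimensional, so it belongs to $\operatorname{Rep}(B)$.

*Proof.* Substituting the axioms into $Q=R_{21}R$ gives
$$
Q\Delta(a)=\Delta(a)Q,\qquad (\mathrm{id}\otimes\Delta)Q=R_{21}Q_{13}R_{12},\qquad (\Delta\otimes\mathrm{id})Q=R_{32}Q_{13}R_{23}. \tag{2}
$$
In a statement such as $X\in B\otimes M$, it is understood that $\pi$ has been applied in each tensor factor marked $B$.

A tensor in $B\otimes Y$ lies in $B\otimes Y_0$, for a subspace $Y_0\subseteq Y$, exactly when every map $f\otimes\mathrm{id}$ with $f\in B^*$ sends it into $Y_0$. So for any linear map $T\colon A\to Y$,
$$
T(M)\subseteq Y_0\iff(\mathrm{id}\otimes T)Q\in B\otimes Y_0. \tag{$*$}
$$
In particular, $Q\in B\otimes M$. We apply $(*)$ to five maps $T$.

**Step 1: $T=\Delta$.** By (2),
$$(\mathrm{id}\otimes T)Q=R_{21}Q_{13}R_{12}\in B\otimes A\otimes M,$$
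because $R_{21}$ and $R_{12}$ do not involve the third factor. So $M$ is a left coideal.

**Step 2: $T(w)=a\triangleright w$, for $a\in A$.** Since $Q$ commutes with $\Delta(A)$,
$$
(\mathrm{id}\otimes T)Q=(Sa_1\otimes1)\,\Delta(a_2)\,Q\,(1\otimes Sa_3)=(Sa_1\otimes 1)\,Q\,(a_2\otimes 1)\in B\otimes M .
$$
So $M$ is normal.

**Step 3: $T(w)=R_{21}(1\otimes w)R$, with values in $B\otimes A$.** By (2), and because $\pi$ is a coalgebra map,
$$(\mathrm{id}\otimes T)Q=R_{32}Q_{13}R_{23}=(\Delta\otimes\mathrm{id})Q\in B\otimes B\otimes M .$$
So $R_{21}(1\otimes M)R\subseteq B\otimes M$.

**Step 4: $T(w)=wz$, for $z\in M$.** By (1) and the axiom for $(\mathrm{id}\otimes\Delta)R$, we have $R(1\otimes z)=\sum_{i,j}x_ix_j\otimes(y_j\triangleright z)\,y_i$. Hence, by Steps 2 and 3,
$$
(\mathrm{id}\otimes T)Q=\sum_j R_{21}\bigl(1\otimes (y_j\triangleright z)\bigr)R\cdot(x_j\otimes1)\in B\otimes M .
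$$
So $Mz\subseteq M$. Since also $1=\phi(\varepsilon)\in M$, the space $M$ is a subalgebra.

**Step 5: $T(w)=\rho(w)-\varepsilon(w)\,\mathrm{id}_V$, where $\rho$ is the action on $V$.** Take $Y_0=0$. Then $(*)$ says that $M$ acts on $V$ through $\varepsilon$ if and only if
$$(\pi\otimes\rho)Q=1\otimes\mathrm{id}_V .$$
This equation implies that $V$ centralizes every $B$-module. Conversely, if $V$ centralizes the regular module $B$, the equation follows by applying $Q$ to the vectors $1\otimes v\in B\otimes V$. ∎

**Remark 1.** The notation $A/\!/L$ presupposes the standard fact that $AL^+$ is a Hopf ideal. For completeness, here is a check, using that the antipode of a quasitriangular Hopf algebra is bijective [D]. Let $l\in L^+$. Then $la=a_2\,(S^{-1}(a_1)\triangleright l)\in AL^+$, so $AL^+$ is an ideal. Next, $\Delta(l)-l\otimes1\in A\otimes L^+$, so it is a coideal. Applying $a\otimes b\mapsto S(a)b$ to this last relation gives $S(l)\in AL^+$.

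## 3. Proof of Theorem 2

In this section $A$ is semisimple and $k$ is algebraically closed of characteristic $0$.

### 3.1 Classical facts

We use the following results of Larson, Radford and Sweedler [La, LR, LS]. Let $H$ be a semisimple Hopf algebra over $k$.

- **(a)** $H^*$ is semisimple and $S^2=\mathrm{id}$.
- **(b)** The normalized regular character $t_H(h)=\operatorname{Tr}(x\mapsto hx)/\dim H$ is an integral: $ft_H=t_Hf=f(1)t_H$ for all $f\in H^*$.
- **(c)** If $\Lambda$ is the idempotent integral of $H$, then $\Lambda\leftharpoonup H^*=H$.

By (a) and (b), the integral $\Lambda\in A$ is the normalized regular character of $A^*$. It is therefore a trace on $A^*$, which means that $\Lambda\leftharpoonup f=f\rightharpoonup\Lambda$ for all $f$. With (c), this gives
$$
\mathcal C^j=(\Lambda\leftharpoonup F_j)\leftharpoonup A^*=(F_j\rightharpoonup\Lambda)\leftharpoonup A^*=F_j\rightharpoonup A. \tag{3}
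$$

Put $B=A/\!/L$, which is semisimple, and let $t=t_B\in B^*\subseteq A^*$. Then $t$ is a multiple of a character of $A$, and it is idempotent by (b). So
$$t=\sum_{j\in I}F_j \tag{4}$$
for some set of indices $I$. We shall show that each side of Theorem 2 is equivalent to $m(i)\in I$.

### 3.2 The classes contained in $L$

**Lemma 4.** $L=t\rightharpoonup A$.

*Proof.* Let $\lambda=t_A$ and
$$P=\{x\in A:\ \lambda(xL)=0\}.$$
Clearly $PL\subseteq P$ and $\dim P\ge\dim A-\dim L$.

First, $P$ is a left coideal. By (a) we have $a_2S(a_1)=\varepsilon(a)1$, and by (b) we have $a_1\lambda(a_2)=\lambda(a)1$. So for $x\in P$ and $l\in L$,
$$
x_1\,\lambda(x_2l)=x_1l_2S(l_1)\,\lambda(x_2l_3)=S(l_1)\,\lambda(xl_2)=0,
$$
where the last equality uses $\Delta(l)\in A\otimes L$. This says that $\Delta(x)\in A\otimes P$.

Next, $A=L\oplus P$. If $x\in L\cap P$, then $\lambda(x^n)=0$ for all $n\ge1$. Thus all positive powers of left multiplication by $x$ have trace zero. In characteristic $0$ this makes $x$ nilpotent, so $\varepsilon(x)=0$. Hence $\varepsilon$ vanishes on the left coideal $L\cap P$, and each of its elements satisfies $x=x_1\varepsilon(x_2)=0$. The dimension bound now gives $A=L\oplus P$.

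Define $p\in A^*$ to be $\varepsilon$ on $L$ and $0$ on $P$. Both summands are left coideals, so $a\mapsto p\rightharpoonup a$ is the projection onto $L$ along $P$. Since $AL^+\subseteq L^++P$, we have $p\in B^*$. Therefore $pt=p(1)t=t$ by (b), and
$$t\rightharpoonup A=p\rightharpoonup(t\rightharpoonup A)\subseteq L.$$
Conversely, $t$ agrees with $\varepsilon$ on $L$, so $t\rightharpoonup l=l_1\varepsilon(l_2)=l$ for every $l\in L$. ∎

The $F_j$ act on $A$ as orthogonal projections. These projections are nonzero, since $\varepsilon(F_j\rightharpoonup a)=F_j(a)$. By (3), (4) and Lemma 4, we get $L=\bigoplus_{j\in I}\mathcal C^j$, and hence
$$\mathcal C^j\subseteq L\iff j\in I. \tag{5}$$

### 3.3 The simple modules in the centralizer

We first recover an observation of Drinfeld [D]:
$$
\phi(\chi)\in Z(A)\quad\text{and}\quad\phi(\chi f)=\phi(\chi)\phi(f)\qquad(\chi\in C(A),\ f\in A^*). \tag{6}
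$$
Since $\chi$ is a trace and $S^2=\mathrm{id}$, we have $\chi(S(a_1)\,w\,a_2)=\varepsilon(a)\chi(w)$. Applying $\chi\otimes\mathrm{id}$ to the identity in Step 2, which holds in $A\otimes A$, gives $a\triangleright\phi(\chi)=\varepsilon(a)\phi(\chi)$. So $\phi(\chi)$ is central by (1). Applying $\chi\otimes f\otimes\mathrm{id}$ to the last identity in (2) then gives
$$\phi(\chi f)=(f\otimes\mathrm{id})\bigl(R_{21}(1\otimes\phi(\chi))R\bigr)=\phi(\chi)\phi(f).$$

By Theorem 1, $V_i$ lies in $\operatorname{Rep}(B)'$ if and only if $\phi(f)$ acts on $V_i$ as $\varepsilon(\phi(f))=f(1)$ for every $f\in B^*$. It suffices to test the single element $f=t$. Indeed, if $\phi(t)$ acts as $t(1)=1$, then
$$\phi(t)\phi(f)=\phi(tf)=f(1)\phi(t)$$
shows that $\phi(f)$ acts as $f(1)$.

By (4), $\phi(t)=\sum_{i:\,m(i)\in I}E_i$. This acts as the identity on $V_i$ exactly when $m(i)\in I$. Together with (5), we obtain
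$$
V_i\in\operatorname{Rep}(A/\!/L)'\iff m(i)\in I\iff\mathcal C^{m(i)}\subseteq L .
$$
This proves Theorem 2. ∎

**Remark 2.** Two other statements of [B2] follow at once. If $A$ is factorizable, one can number the $F_j$ so that $m(i)=i$, and Theorem 2 becomes [B2, Corollary 1.3].

Also, a left normal coideal subalgebra $N$ satisfies $\operatorname{Rep}(A/\!/N)\subseteq\operatorname{Rep}(A/\!/L)'$ if and only if $M\subseteq N$. The "if" direction is immediate from Theorem 1. Conversely, the inclusion of categories forces $t_{A/\!/N}=\varepsilon$ on $M$, so $M=t_{A/\!/N}\rightharpoonup M\subseteq N$ by Lemma 4.

**Remark 3 (sources of ideas).** Using $\phi(t)$ as a projection onto the centralizer is the Hopf-algebraic form of a familiar device for premodular categories; see [Mü]. The trace argument in Lemma 4 is in the spirit of Linchenko's proof that the Jacobson radical is stable under actions of involutory Hopf algebras [Li]. The projection onto $L$ is a conditional expectation of the kind studied in [Bi].
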